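\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\thick}{\mathrm{t}}

\title{A Short Proof of the Complex Gap Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biebler proved a complex analogue of Newhouse's Gap Lemma: two well balanced
dynamical Cantor sets in $\mathbb{C}$ intersect when the product of their
thicknesses is at least $1$. We give a short self-contained proof, by an
induction with no case distinction. It rests on the observation that only the
gaps of one of the two sets need to be estimated. The same argument shows that
a product of thicknesses larger than $1/10$ is enough.
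\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Historical context}

Persistent homoclinic tangencies of surface diffeomorphisms come from pairs of
Cantor sets in the line which cannot be separated by a small perturbation. To
find such pairs, Newhouse \cite{N70,N79} attached to a Cantor set
$K\subset\mathbb{R}$ a thickness $\tau(K)$, which compares each gap of $K$
with the parts of $K$ on either side of it. His Gap Lemma says that if
$\tau(K)\tau(L)>1$, then $K$ and $L$ meet, unless one of them lies in a
component of the complement of the other.

\medskip

For automorphisms of $\mathbb{C}^2$, the relevant Cantor sets lie in the plane.
Buzzard \cite{Bu} obtained persistent tangencies from a special construction of
such sets. Biebler \cite{Bi} then defined a thickness $\thick(K)$ for the limit
set $K$ of a holomorphic iterated function system (IFS) on a square, and proved
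a Gap Lemma for it. Other intersection criteria beyond the line are due to
Ara\'ujo and Moreira \cite{AM} and to Falconer and Yavicoli \cite{FY}.

\medskip

The simplest related argument that we know is Yavicoli's \cite{Y}. She proved a
Gap Lemma for compact sets of $\mathbb{R}^d$ generated by nested balls of a
fixed norm, by an induction with two cases in which the two sets may exchange
roles. The pieces of a holomorphic IFS are in general not such balls. To apply
her result to them, one would first have to build systems of balls and check
her hypotheses for these systems.

\subsection{Main results}

Our aim is a simpler proof of the main theorem of \cite{Bi}. All the
definitions are recalled in Section 2.

\begin{thmA}[Biebler]
If two dynamical Cantor sets $K$ and $L$ with the same initial square are well
balanced and $\thick(K)\thick(L)\ge 1$, then $K\cap L\neq\emptyset$.
\end{thmA}

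We deduce it from a statement in which the two sets play different roles: $L$
has well spread pieces, and $K$ has small gaps. Below, $\delta(P)$ is the inner
size of a piece $P$. The numbers $D_K$, $\lambda_K$ and $\sigma_K$ measure the
distortion, the smallest contraction ratio and the largest gap of $K$.

\begin{thmB}
Let $K$ and $L$ be dynamical Cantor sets with the same initial square, and let
$0<\beta\le\frac16$. Assume that:
\begin{enumerate}
\item[\rm(i)] inside any piece $P$ of $L$, each disk of diameter
$\beta\,\delta(P)/D_K^2$ contains a son of $P$;
\item[\rm(ii)] $2\beta\sigma_K\le\lambda_K\lambda_L$.
\end{enumerate}
Then $K\cap L\neq\emptyset$.
\end{thmB}

The deduction also improves the constant.

\begin{corC}
In Theorem A, the condition $\thick(K)\thick(L)\ge1$ can be weakened to
$\thick(K)\thick(L)>\frac1{10}$.
\end{corC}

The frame of the proof is Biebler's. Given a point of $K$ near the center of a
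piece $P$ of $L$, one follows the pieces of $K$ around this point down to a
suitable scale, and finds a son of $P$ inside the piece $Q$ so obtained. We
make two changes.

First, in \cite{Bi} and \cite{Y} this scale is set by the gaps inside $P$.
These gaps can be much smaller than the sons of $P$, and this forces a second
case, handled in \cite{Bi} with an auxiliary family of disks and in \cite{Y} by
exchanging $K$ and $L$. We stop instead at a fixed fraction of $\delta(P)$. The
gaps of $L$ are then never measured, and the second case does not arise.

Second, we find a large disk in $P\cap Q$ by shrinking the initial square
towards one of its points. (For balls, this elementary device appears for
another purpose in a remark of \cite[Section 3]{Y}.) It replaces the two
geometric lemmas of \cite[Section 2]{Bi}, as well as the discussion, in both
papers, of the position of $Q$ relative to the boundary of $P$.

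\subsection{Organization of the paper}

Section 2 contains the definitions and the standard distortion estimates, with
their proofs. Section 3, which is not used afterwards, compares the two
theorems on an example. Section 4 reduces Theorem A and Corollary C to
Theorem B, which is proved in Section 5.

\section{Definition of the thickness}

The notions below are those of \cite{Bi}. Disks and squares are open, and
distances are Euclidean. The hypotheses of the theorems are invariant under
similarities, so we take the initial square $S$ of center $0$ and of side~$1$.

\begin{definition}
Let $f_1,\dots,f_p$ be univalent maps on $S$ with $f_i(S)\Subset S$. For a word
$I=(i_1,\dots,i_n)$, $n\ge0$, put $f_I=f_{i_1}\circ\dots\circ f_{i_n}$. The set
$Q=f_I(S)$, considered together with its word, is a \emph{piece} of depth $n$.
Its \emph{sons} are the pieces $f_I(f_i(S))\Subset Q$. The \emph{dynamical
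Cantor set} of the IFS is
\[
K=\bigcap_{n\ge0}\ \bigcup_{|I|=n}f_I(S).
\]
\end{definition}

The set $K$ is a compact subset of $S$, and $f_I(K)\subset K$. Each point of
$K$ lies in all the terms of a \emph{chain} of pieces
$S=Q_0\supset Q_1\supset\cdots$, where $Q_{k+1}$ is a son of $Q_k$. The
diameter of $Q_k$ tends to $0$, because the maps $f_i$ uniformly contract the
Poincar\'e metric of $S$.

\begin{definition}
For a piece $Q=f_I(S)$, let $\delta(Q)$ be the diameter of the largest disk of
center $f_I(0)$ contained in $Q$. Thus $\delta(Q)\le\delta(S)=1$. The
\emph{middle disk} of $Q$ has center $f_I(0)$ and diameter $\delta(Q)/2$.
\end{definition}

\begin{definition}
The \emph{distortion} of $K$, always assumed finite, is
\[
D_K=\sup_I\ \sup_{z,w\in S}\frac{|f_I'(z)|}{|f_I'(w)|}\ \ge 1 .
\]
Let $\sigma_K^0>0$ be the supremum of the diameters of the disks contained in
$S\setminus K$. We set
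\[
\lambda_K=\frac{\min_i\delta(f_i(S))}{D_K^2},\qquad
\sigma_K=D_K^2\,\sigma_K^0,\qquad
\thick(K)=\frac{\lambda_K}{D_K^2\sqrt{\sigma_K}} .
\]
The number $\thick(K)$ is the \emph{thickness} of $K$. Note that
$0<\lambda_K<1$.
\end{definition}

\begin{definition}\label{wb}
Two dynamical Cantor sets $K$ and $L$ on $S$ are \emph{well balanced} if the
following holds, and also holds with $K$ and $L$ exchanged: inside any piece
$P$ of $L$, each disk of diameter greater than $\delta(P)/(20D_K^2)$ contains a
son of $P$.
\end{definition}

\begin{remark}
These conventions differ from those of \cite{Bi} in three ways, none of which
adds a hypothesis to Theorem A.
\begin{enumerate}
\item In \cite{Bi} the maps extend to a larger disk. We keep only the
consequence that $D_K$ is finite.
\item In \cite{Bi} the well balanced condition also includes an upper bound on
the size of the pieces of depth $1$. We do not need it.
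\item In \cite{Bi} the gap is described both as we do and by the formula
$2\sup_{z\in S}\operatorname{dist}(z,K)$. The latter number is at least
$\sigma_K^0$, so using it can only decrease the thickness. Both readings are
therefore covered.
\end{enumerate}
\end{remark}

We will use the mean value inequality in the following form.

\begin{lemma}\label{disk}
Let $\varphi$ be univalent on a disk $\Gamma$ of center $z$ and radius $r$,
with $|\varphi'|\ge c>0$. Then $\varphi(\Gamma)$ contains the disk of center
$\varphi(z)$ and radius $cr$.
\end{lemma}

\begin{proof}
Otherwise, the largest disk $\Omega\subset\varphi(\Gamma)$ of center
$\varphi(z)$ has radius $s<cr$. Since $\varphi^{-1}$ is $\frac1c$-Lipschitz on
$\Omega$, the disk $\Omega$ lies in the compact subset
$\varphi(\{w:|w-z|\le s/c\})$ of the open set $\varphi(\Gamma)$. So $\Omega$
can be enlarged, a contradiction.
\end{proof}

\begin{lemma}\label{dist}
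Let $Q=f_I(S)$ be a piece of a dynamical Cantor set $K$. Then:
\begin{enumerate}
\item[\rm(a)] $\delta(Q)/D_K\le|f_I'|\le D_K\,\delta(Q)$ on $S$;
\item[\rm(b)] each son $Q'$ of $Q$ satisfies
$\delta(Q')\ge\lambda_K\,\delta(Q)$;
\item[\rm(c)] each disk $\Gamma\subset Q$ of diameter greater than
$\sigma_K\,\delta(Q)$ meets $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $m$ and $M$ be the infimum and the supremum of $|f_I'|$ on $S$.
Lemma~\ref{disk}, applied to $f_I$ at $0$ and to $f_I^{-1}$ at $f_I(0)$, gives
$\delta(Q)\ge m$ and $1\ge\delta(Q)/M$. Since $M\le D_Km$, the claim follows.

(b) If $Q'=f_I(f_i(S))$, then (a) and Lemma~\ref{disk}, applied to $f_I$ at
$f_i(0)$, give
$\delta(Q')\ge\delta(f_i(S))\,\delta(Q)/D_K\ge\lambda_K\,\delta(Q)$.

(c) By (a) and Lemma~\ref{disk}, the set $f_I^{-1}(\Gamma)\subset S$ contains a
disk of diameter greater than $\sigma_K/D_K\ge\sigma_K^0$, so it meets $K$.
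Since $f_I(K)\subset K$, so does $\Gamma$.
\end{proof}

\section{An example with small thickness}

We take the grid sets of \cite[Section 3]{Bi}. Cut $S$ into $N^2$ equal square
cells, $N\ge2$. Send $S$ by a homothety onto the square of side $r/N$ centered
in each cell, where $0<r<1$. The limit set $K(N,r)$ has $D=1$ and
$\lambda=r/N$. Its gap satisfies
\[
\frac{\sqrt2\,(1-r)}{N}\le\sigma\le\frac{\sqrt2\,(1-r)}{N-r}.
\]
For the lower bound, center a disk at an inner vertex of the grid. For the
upper bound, note that $d=\max_{z\in\overline S}\operatorname{dist}(z,K(N,r))$
satisfies $d\le\frac{1-r}{\sqrt2N}+\frac rNd$, and that $\sigma\le2d$.

\medskip

Let $K=K(M,\frac{19}{20})$ and $L=K(N,\frac12)$ with $M,N\ge18$, and let
$\beta=3/N$. A disk of diameter $3/N$ in $S$ contains the cell of its center,
so (i) holds by self-similarity. Condition (ii) holds because
\[
2\beta\sigma_K\le\frac{6\sqrt2}{20N(M-1)}<\frac{19}{40MN}=\lambda_K\lambda_L .
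\]
Hence Theorem B applies, although $\thick(K)\thick(L)\le\sqrt{40/(MN)}$ is
arbitrarily small. That the thickness $\thick$ undervalues fine grids was
already pointed out in \cite[Section 2.3]{Y}.

\section{Proof of Theorem A}

We prove Corollary C, which contains Theorem A. Let $K$ and $L$ be well
balanced, with $\thick(K)\thick(L)>\frac1{10}$. By symmetry we may assume that
$\sigma_K\le\sigma_L$. Put
$\beta=\min\big(\frac16,\frac12\thick(K)\thick(L)\big)$. Since
$\beta>\frac1{20}$, condition (i) of Theorem B follows from
Definition~\ref{wb}. Condition (ii) follows from
\[
2\beta\le\thick(K)\thick(L)
\le\frac{\lambda_K\lambda_L}{\sqrt{\sigma_K\sigma_L}}
\le\frac{\lambda_K\lambda_L}{\sigma_K}.
\]
So Theorem B gives $K\cap L\neq\emptyset$. \qed

\section{Proof of Theorem B}

Call a piece of $L$ \emph{good} if its middle disk meets $K$. We show that $S$
is good and that each good piece has a good son. This gives a chain
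$P_0\Supset P_1\Supset\cdots$ of pieces of $L$ which all meet $K$. The nested
nonempty compact sets $K\cap\overline{P_n}$ then have a common point. It lies
in every $P_n$, hence in $K\cap L$.

\medskip

Condition (i) for $P=S$ gives $\lambda_L\le\beta$, so (ii) gives
$\sigma_K\le\lambda_K/2<1/2$. By Lemma~\ref{dist}(c), the piece $S$ is good.

\medskip

Now let $P$ be a good piece, and let $\alpha$ be a point of $K$ in its middle
disk. Put $h=\beta\,\delta(P)/D_K$, which is less than $\delta(S)=1$. In a
chain of pieces of $K$ containing $\alpha$, let $Q=f_I(S)$ be the last one with
$\delta(Q)\ge h$. Lemma~\ref{dist}(b), applied to the next one, gives
\begin{equation}\label{scale}
h\le\delta(Q)<h/\lambda_K .
\end{equation}

We shrink $S$ towards the point $a=f_I^{-1}(\alpha)$, with ratio
$\theta=h/\delta(Q)\le1$:
\[
T=(1-\theta)a+\theta S .
\]
This is a square of side $\theta$ which contains $a$, and $T\subset S$ by
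convexity. By Lemma~\ref{dist}(a), each point of $f_I(T)$ is at distance at
most
\[
\sqrt2\,\theta\cdot D_K\,\delta(Q)=\sqrt2\,\beta\,\delta(P)<\delta(P)/4
\]
from $\alpha$. As $\alpha$ is within $\delta(P)/4$ of the center of the middle
disk of $P$, we get $f_I(T)\subset P$. By Lemmas~\ref{disk} and \ref{dist}(a),
the set $f_I(T)$ contains a disk of diameter
\[
\theta\cdot\delta(Q)/D_K=\beta\,\delta(P)/D_K^2 .
\]
So by (i) there is a son $R$ of $P$ with $R\subset f_I(T)\subset Q$.

\medskip

Finally, using in turn \eqref{scale}, (ii), and Lemma~\ref{dist}(b) for $L$, we
have
\[
\sigma_K\,\delta(Q)<\frac{\beta\sigma_K}{\lambda_K}\,\delta(P)
\le\frac{\lambda_L}{2}\,\delta(P)\le\frac{\delta(R)}2 .
\]
The middle disk of $R$ lies in $Q$ and has diameter $\delta(R)/2$, so it meets
$K$ by Lemma~\ref{dist}(c). Thus $R$ is good. \qed

\end{document}
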